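\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large A short proof of the dimension formula\\[6pt]
for the boundary of bubbles of the Brownian sheet}
\vskip 12pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dalang and Mountford proved that, at any fixed level, the boundary of every bubble of the Brownian sheet almost surely has Hausdorff dimension
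$$
\frac14\Big(1+\sqrt{13+4\sqrt5}\Big).
$$
We give a short, self-contained proof. Along a ray from the origin, the sheet differs from one additive Brownian motion by the white noise of a small triangle. For the upper bound, this error is absorbed into a Cameron--Martin shift. For the lower bound, we work on one ray at a time and integrate over the rays. The exponent comes from an explicit martingale. The proof also covers additive Brownian motion.
\end{abstract}

\noindent{\small MSC 2020: 60G60, 60G17, 60G15. Key words: Brownian sheet, additive Brownian motion, bubbles, Hausdorff dimension.}

\tableofcontents

\section{Introduction}

Two Gaussian fields appear in this paper. The {\em Brownian sheet} is $W(s,t)=\dot W([0,s]\times[0,t])$, $s,t\ge0$, where $\dot W$ is white noise on the quadrant and $W$ is taken continuous. {\em Additive Brownian motion} (ABM) is
$$
X(s,t)=Z_1(s)+Z_2(t),\qquad (s,t)\in\R^2,
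$$
where $Z_1,Z_2$ are independent standard two-sided Brownian motions vanishing at $0$. Given $q\in\R$, a {\em $q$-bubble} of either field is a connected component of the set where the field differs from $q$. It is {\em upward} if the field exceeds $q$ on it.

The level sets of $W$ have dimension $3/2$ (see Adler \cite{adler}), but the boundary of a single bubble is much smaller. Kendall \cite{kendall} showed that a typical point of a level set is disconnected from the rest of that set. Dalang and Walsh \cite{DW0,DW} studied bubbles by approximating the sheet locally by an ABM, and introduced an algorithm that finds the top of a bubble of ABM. Mountford \cite{M} placed the dimension of the boundary of a bubble in $[5/4,3/2[$. The exact value was found by Dalang and Mountford \cite{DM}. Set
\begin{equation}\label{lambda}
\lambda=\frac12\Big(5-\sqrt{13+4\sqrt5}\Big)\simeq0.158 .
\end{equation}

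\begin{thm}[Dalang and Mountford]\label{main}
Let $q\in\R$. Almost surely, every $q$-bubble $\cB$ of the Brownian sheet satisfies
$$
\dim\partial\cB=\frac{3-\lambda}{2}=\frac14\Big(1+\sqrt{13+4\sqrt5}\Big).
$$
\end{thm}

The proof in \cite{DM}, which is the only earlier one we know of, is long. It first computes the gambler's ruin probabilities of ABM from a system of six differential equations. It then passes to the sheet through four variants of the Dalang--Walsh algorithm, a theory of robustness of that algorithm, and a two-point estimate for pairs of points in general position. The proof given here needs none of these, and assumes no result from the literature on bubbles.

In Section \ref{sec2}, a martingale shows that the bubble of an ABM started from a small value $x$ reaches height $1$ with probability of order $x^\lambda$. The exploration used there is that of \cite{DW}, and the Markov chain of its heights is taken from \cite[Section 2]{DM}. We do not recover the exact formula for this probability given in \cite{DM}; it is not needed. Section \ref{sec3} deduces that the bubble reaches distance $1$ with probability $x^{\lambda+o(1)}$. The exploration plays no role after that.

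Section \ref{sec4} contains the observation on which the rest depends. The noise below the diagonal and the noise above it define two {\em independent} Brownian motions. After a deterministic change of time, their sum is an ABM that agrees with the sheet up to an error $|s-t|^{3/4}$ near the {\em whole} diagonal. By scaling, the same is true near any ray from the origin.

The upper bound is proved in Section \ref{sec5}. Measured from a point of the diagonal, the error is at most $|s|^{3/4}+|t|^{3/4}$. This function is additive, and each of its terms is a Cameron--Martin shift, so it does not change the exponent.

The lower bound occupies Sections \ref{sec6} and \ref{sec7}. We only look for boundary points on the diagonal. Disjoint diagonal squares involve disjoint time intervals of both Brownian motions, so the two-point estimate reduces to independence. The points we find are reached through a region where the ABM exceeds the level by a multiple of $|s-t|^{1/2}$. This margin dominates the error, so they are boundary points for the sheet too. Integrating over rays then adds $1$ to the dimension. At the end of Section \ref{sec7}, the same arguments give the companion result of \cite{DM}.

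\begin{thm}[Dalang and Mountford]\label{mainabm}
Let $q\in\R$. Almost surely, every $q$-bubble $\cB$ of additive Brownian motion satisfies $\dim\partial\cB=(3-\lambda)/2$.
\end{thm}

Several of the tools are borrowed. White noise of triangles is familiar from the stochastic wave equation \cite{walsh}. Combining the Cameron--Martin formula with H\"older's inequality is a known way to remove a drift in persistence problems; see Aurzada and Dereich \cite{AD}. Joining crossings by circuits with Harris's inequality is standard in planar percolation \cite{harris,kesten}, and square circuits on which an additive field is positive appear in Pete \cite[Section 2]{pete}. The second-moment argument over nested annuli follows the pattern of Lawler \cite{lawler} and of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. The passage from sections to the whole set goes back to Marstrand \cite{marstrand}; to the best of our recollection, sections by lines are also behind the bound $5/4$ in \cite{M}.

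We write $Q(r)=[-r,r]^2$, and $\cH^\alpha$ for Hausdorff measure. The letters $c,C$ denote positive finite constants that may change from line to line.

\section{A gambler's ruin estimate for additive Brownian motion}\label{sec2}

Let $X$ be an ABM. For $x>0$, let $\cC_x$ be the component of $\{x+X>0\}$ that contains the origin, and let $H(x)=\sup_{\cC_x}(x+X)$.

\begin{thm}\label{ruin}
There are $c,C$ such that, for $0<x<h$,
$$
c\,(x/h)^\lambda\le\P\{H(x)>h\}\le C\,(x/h)^\lambda .
$$
\end{thm}

\noindent{\em The exploration}
\vskip 6pt

Write $Z^{(n)}=Z_1$ for odd $n$ and $Z^{(n)}=Z_2$ for even $n$. Start with $a_{-1}=a_0=m_0=H_0=0$ and $I_{-1}=I_0=\{0\}$. At stage $n\ge1$, set $a_n=x+m_{n-1}$. Let $I_n$ be the closed interval whose endpoints are the first visits of $Z^{(n)}$ to $-a_n$ on either side of $0$, and set
$$
m_n=\max_{I_n}Z^{(n)},\qquad H_n=a_n+m_n=x+m_{n-1}+m_n .
$$
We have $a_1\ge a_{-1}$ and $a_2\ge a_0$. For $n\ge2$, the inequality $a_n\ge a_{n-2}$ gives $I_n\supset I_{n-2}$, hence $m_n\ge m_{n-2}$, hence $a_{n+1}\ge a_{n-1}$. So $d_n:=a_{n+1}-a_{n-1}$ is nonnegative for all $n\ge0$. Moreover,
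$$
d_0=x,\qquad d_n=H_n-H_{n-1}\quad(n\ge1).
$$

\begin{lemma}\label{explore}
$H(x)=\lim_n H_n$. If $H(x)<\infty$, there are intervals $J_1,J_2$ containing $0$ such that $\cC_x\subset J_1\times J_2$ and $|Z_i|\le H(x)$ on $J_i$, $i=1,2$.
\end{lemma}

\begin{proof}
Let $T_n\in I_n$ be a point where $m_n$ is attained, and let $T_{-1}=T_0=0$. For odd $n$, we have $x+X=a_n+Z_1>0$ on the open segment $\mathrm{int}(I_n)\times\{T_{n-1}\}$. This segment contains $(T_{n-2},T_{n-1})$ and $(T_n,T_{n-1})$, and $x+X=H_n$ at the second point. The same holds for even $n$ with the coordinates exchanged. By induction, all these segments lie in $\cC_x$, so $H(x)\ge\lim H_n$.

Suppose that $H_\infty=\lim H_n$ is finite. Let $J_1$ be the closure of the union of the $I_n$ with $n$ odd, and define $J_2$ likewise with $n$ even. Since $a_n,m_n\le H_\infty$, we have $|Z_i|\le H_\infty$ on $J_i$; in particular, $J_i$ is a.s.\ bounded. Let $m^{(i)}=\max_{J_i}Z_i$. By continuity, $Z_1=-x-m^{(2)}$ at both ends of $J_1$, and $Z_2=-x-m^{(1)}$ at both ends of $J_2$. Thus $x+X\le0$ on the boundary of $J_1\times J_2$. Therefore $\cC_x\subset J_1\times J_2$ and $H(x)\le x+m^{(1)}+m^{(2)}=H_\infty$.
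\end{proof}

Run two independent Brownian motions from $d\ge0$ until they hit $0$, and let $\xi_d$ be the larger of their maxima. Then $\xi_0=0$, and the classical ruin formula gives, for $y\ge d>0$,
\begin{equation}\label{xi}
\P\{\xi_d\le y\}=(1-d/y)^2,\qquad\text{so}\qquad d/y\le\P\{\xi_d>y\}\le2d/y .
\end{equation}

Let $\cG_n$ be the $\sigma$-field generated by the pieces of $Z_1,Z_2$ revealed in the first $n$ stages. By induction and the strong Markov property, the four outward continuations of these pieces have the increments of independent Brownian motions, independent of $\cG_n$. At both ends of $I_{n-1}$, the process $a_{n+1}+Z^{(n+1)}$ equals $d_n$, and stage $n+1$ continues it in both directions until it hits $0$. For $n\ge1$, its maximum over $I_{n-1}$ is $H_n$. Hence, for all $n\ge0$,
\begin{equation}\label{chain}
\text{given $\cG_n$, the variable $H_{n+1}$ has the law of }\max(H_n,\xi_{d_n}).
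\end{equation}

\noindent{\em A martingale}
\vskip 6pt

Set $b=\lambda(3-\lambda)^2/4$ and $g(r)=r-br^2$. Since $0<\lambda<1/5$, we have $0<b<1$, and $(1-b)r\le g(r)\le r$ on $[0,1]$.

\begin{lemma}\label{mart}
$M_n=H_n^\lambda\,g(d_n/H_n)$, $n\ge1$, is a $(\cG_n)$-martingale with mean $c_0x^\lambda$, where $c_0\in\,]0,\infty[$ does not depend on $x$.
\end{lemma}

\begin{proof}
Since $d_1=H_1$, we have $\E M_1=(1-b)\,x^\lambda\,\E\xi_1^\lambda$, which is finite because $\lambda<1$. Let $n\ge1$, $h=H_n$, $d=d_n$ and $r=d/h\in[0,1]$. By \eqref{xi}, \eqref{chain} and the substitution $w=h/y$,
\begin{align*}
\E(M_{n+1}\mid\cG_n)&=\int_h^\infty y^\lambda g\Big(1-\frac hy\Big)\Big(\frac{2d}{y^2}-\frac{2d^2}{y^3}\Big)dy\\
&=h^\lambda\int_0^1w^{-\lambda}g(1-w)\,(2r-2r^2w)\,dw .
\end{align*}
This equals $h^\lambda(r-br^2)$ provided that
$$
2\int_0^1w^{-\lambda}g(1-w)\,dw=1\qquad\text{and}\qquad2\int_0^1w^{1-\lambda}g(1-w)\,dw=b .
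$$
Evaluating the beta integrals turns these two conditions into
$$
2-\frac{4b}{3-\lambda}=(1-\lambda)(2-\lambda)\qquad\text{and}\qquad2-\frac{4b}{4-\lambda}=b\,(2-\lambda)(3-\lambda).
$$
The first is the definition of $b$. The second then becomes
$$
\lambda(3-\lambda)^2\big[(2-\lambda)(3-\lambda)(4-\lambda)+4\big]-8(4-\lambda)=0 .
$$
With $\nu=\lambda(5-\lambda)$, the left side is
$$
-\lambda^6+15\lambda^5-89\lambda^4+265\lambda^3-402\lambda^2+260\lambda-32=(\nu^2-6\nu+4)(\nu-8).
$$
It vanishes because \eqref{lambda} gives $\nu=3-\sqrt5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruin}]
By scaling, we may take $h=1$. Let $\sigma=\inf\{n\ge1:H_n>1\}$, so that $\{H(x)>1\}=\{\sigma<\infty\}$. The variables $M_n1_{\{\sigma>n\}}$ are bounded by $1$. They tend to $0$, because on $\{\sigma=\infty\}$ the sequence $H_n\ge x$ converges and so $d_n/H_n\to0$. Optional stopping therefore gives
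\begin{equation}\label{os}
\E(M_\sigma;\,\sigma<\infty)=c_0x^\lambda .
\end{equation}

Let $n\ge0$ and work on $\{\sigma>n\}$, where $H_n\le1$ and $d_n\le1$. By \eqref{xi} and \eqref{chain}, $\P(H_{n+1}>y\mid\cG_n)$ lies between $d_n/y$ and $2d_n/y$ for all $y\ge1$. If $H_{n+1}>2$, then $d_{n+1}/H_{n+1}\ge1/2$, so
$$
\tfrac12(1-b)\,1_{\{H_{n+1}>2\}}\le M_{n+1}1_{\{\sigma=n+1\}}\le H_{n+1}^\lambda1_{\{H_{n+1}>1\}} .
$$
Consequently,
$$
d_n\le\P(\sigma=n+1\mid\cG_n)\le2d_n,\qquad
\frac{1-b}{4}\,d_n\le\E(M_{n+1}1_{\{\sigma=n+1\}}\mid\cG_n)\le\frac{2d_n}{1-\lambda}.
$$
Taking expectations and summing over $n$ shows that $\P\{\sigma<\infty\}$ is within constant factors of the left side of \eqref{os}.
\end{proof}

\section{The escape exponent for additive Brownian motion}\label{sec3}

Let $\cS$ be the space of pairs $f=(f_1,f_2)$ of continuous functions on $[-1,1]$ that vanish at $0$. We give it the uniform norm, the pointwise order, and the law $\P$ of $(Z_1,Z_2)$. For $x>0$, let $A(x)$ be the set of $f\in\cS$ for which there is a compact connected set $K\subset Q(1)$ such that
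$$
0\in K,\qquad K\cap\partial Q(1)\ne\emptyset,\qquad f_1(s)+f_2(t)\ge-x\ \text{ for all }(s,t)\in K .
$$
The set $A(x)$ is increasing. It is also closed, since the nonempty compact connected subsets of $Q(1)$ form a compact space for the Hausdorff metric. Put $e(x)=\P(A(x))$.

\begin{prop}\label{escape}
$e(x)=x^{\lambda+o(1)}$ as $x\downarrow0$.
\end{prop}

\begin{proof}
Let $k=\log(1/x)$, with $x$ small. If $A(x)$ occurs, then $\cC_{2x}$ meets $\partial Q(1)$. If also $H(2x)\le1/k$, then by Lemma \ref{explore} one of the four halves of $Z_1,Z_2$ stays in $[-1/k,1/k]$ for one unit of time. This has probability at most $Ce^{-ck^2}$. By Theorem \ref{ruin},
$$
e(x)\le C(xk)^\lambda+Ce^{-ck^2}.
$$
If $H(x)>k$, then a path in $\cC_x$ joins the origin to a point where $X>k-x$. Either this path meets $\partial Q(1)$, and then $A(x)$ occurs, or $\max_{Q(1)}X>k-x$. Hence
$$
e(x)\ge c(x/k)^\lambda-Ce^{-ck^2}.
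$$
The terms $e^{-ck^2}$ are smaller than every power of $x$.
\end{proof}

\section{The Brownian sheet near its diagonal}\label{sec4}

From now on we work with
$$
V(s,t)=W(\sqrt{2s},\sqrt{2t}),\qquad s,t\ge0 .
$$
This change of variables is a homeomorphism of the closed quadrant and is locally bi-Lipschitz on the open quadrant. The axes have dimension $1<(3-\lambda)/2$, so it is enough to prove Theorem \ref{main} for $V$. As $-V$ has the law of $V$, we need only consider upward bubbles. Comparing covariances, we see that
\begin{equation}\label{inv}
V\circ\theta_a\text{ has the law of }V,\qquad\text{where }\theta_a(s,t)=(s/a,\,at),\quad a>0 .
\end{equation}

\begin{prop}\label{coupling}
There are independent standard Brownian motions $Z_1,Z_2$ on $[0,\infty[$, determined by $V$, such that $X(s,t)=Z_1(s)+Z_2(t)$ equals $V(s,t)$ when $s=t$, and the following holds. For all $N,p\ge1$, there is $C$ such that for $0<\delta<1$,
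\begin{equation}\label{err}
\P\big\{\exists\,s,t\in[1/N,N]:\ |s-t|\le\delta,\ |V(s,t)-X(s,t)|>|s-t|^{3/4}\big\}\le C\delta^p .
\end{equation}
\end{prop}

\begin{proof}
Take continuous versions of
$$
B_1(s)=\dot W\{(u,v):0\le v\le u\le s\},\qquad B_2(t)=\dot W\{(u,v):0\le u<v\le t\}.
$$
These processes are independent, have independent increments, and have variances $s^2/2$ and $t^2/2$. So $Z_i(s)=B_i(\sqrt{2s})$, $i=1,2$, are independent standard Brownian motions. Let
$$
T(s,t)=B_1(s)+B_2(t)-W(s,t),
$$
so that $X(s,t)-V(s,t)=T(\sqrt{2s},\sqrt{2t})$. Comparing the regions involved, we find that
$$
T(s,t)=\begin{cases}\dot W\{(u,v):t<v\le u\le s\}&\text{if }t\le s,\\
\dot W\{(u,v):s<u<v\le t\}&\text{if }s\le t.\end{cases}
$$
Thus $T$ vanishes on the diagonal. Also, for $r\ge0$ and $h>0$, the field $T(r+hs,r+ht)$ has the law of $hT(s,t)$. The variable $T^*=\max_{[0,2]^2}|T|$ has moments of all orders, being the supremum of a continuous Gaussian field on a compact set (Fernique's theorem).

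Fix $R\ge1$ and $\eta>0$. If $s,t\in[0,R]$ and $2^{-n-1}<|s-t|\le2^{-n}$, then $s$ and $t$ lie in a common interval $[j2^{-n},(j+2)2^{-n}]$ with $0\le j\le R2^n$. The probability that some such pair has $|T(s,t)|>\eta|s-t|^{3/4}$ is therefore at most
$$
(R2^n+1)\,\P\{T^*>\tfrac12\eta\,2^{n/4}\}\le C2^{-np}.
$$
Sum over the $n$ with $2^{-n-1}<\delta$. Since $s\mapsto\sqrt{2s}$ is Lipschitz on $[1/N,N]$, a suitable choice of $R$ and $\eta$ gives \eqref{err}.
\end{proof}

\section{Brownian sheet: upper bound on the dimension}\label{sec5}

\begin{prop}\label{upper}
Let $q\in\R$. Almost surely, every upward $q$-bubble $\cB$ of $V$ satisfies $\dim\partial\cB\le(3-\lambda)/2$.
\end{prop}

The proof rests on a one-point estimate. Let $F(z,x,\rho)$ be the event that $V=q$ at some point of $z+Q(x^2)$, and $V>q$ along some path from $z+Q(2x^2)$ to $z+\partial Q(\rho)$.

\begin{lemma}\label{onept}
Let $N\ge1$, $0<\rho<1/(2N)$ and $\gamma<1+\lambda$. For small $x$, uniformly in $q\in\R$ and $z\in[1/N,N]^2$,
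$$
\P(F(z,x,\rho))\le Cx^\gamma .
$$
\end{lemma}

\begin{proof}
Write $z=\theta_a(u,u)$ with $a,u\in[1/N,N]$. The map $\theta_a$ changes distances by a factor at most $N$. By \eqref{inv}, after replacing $x$ by $x\sqrt N$ and $\rho$ by $\rho/N$, we may assume that $z=(u,u)$.

Fix $0<\ep<1/4$, and set $y=x^{1-\ep}$ and $\delta=x^{2\ep}$. For small $x$, we have $2x^2<\delta<\rho$. With $X$ as in Proposition \ref{coupling}, let $Y(s,t)=X(u+s,u+t)-X(z)$. By \eqref{err} and Gaussian tail bounds, the following two statements hold outside an event whose probability is $O(x^p)$ for every $p$:
\begin{gather*}
|Y|\le y\quad\text{on }Q(2x^2),\\
|(V-X)(u+s,u+t)|\le|s-t|^{3/4}\le|s|^{3/4}+|t|^{3/4}\quad\text{for }(s,t)\in Q(\delta).
\end{gather*}
Suppose that they hold and that $F(z,x,\rho)$ occurs. The point where $V=q$ shows that
\begin{equation}\label{level}
|X(z)-q|\le y+(2x^2)^{3/4}\le2y .
\end{equation}
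Stop the path in the definition of $F(z,x,\rho)$ when it first meets $z+\partial Q(\delta)$, and join $z$ to its starting point by a segment. We see that the following event occurs:
$$
F'=\big\{Y(s,t)+|s|^{3/4}+|t|^{3/4}\ge-2y\text{ along a path in $Q(\delta)$ from $0$ to }\partial Q(\delta)\big\}.
$$

Both $F'$ and $X(z)-X(u-\delta,u-\delta)$ are determined by the increments of $Z_1,Z_2$ in $[u-\delta,u+\delta]$. These increments are independent of $X(u-\delta,u-\delta)$, which is Gaussian with variance at least $1/N$. So \eqref{level} and $F'$ occur together with probability at most $Cy\,\P(F')$.

The event $F'$ concerns two independent two-sided Brownian motions on $[-\delta,\delta]$, each shifted by $h(s)=|s|^{3/4}$. By the Cameron--Martin theorem \cite[Chapter VIII]{RY}, the law of the shifted pair has density $\exp(\zeta-\frac12\E\zeta^2)$ with respect to the unshifted law. Here $\zeta$ is a centered Gaussian variable with
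$$
\E\zeta^2=2\int_{-\delta}^\delta h'(s)^2\,ds\le\frac92 .
$$
The $L^{1/\ep}$-norm of the density is thus bounded in terms of $\ep$ alone. H\"older's inequality and Brownian scaling give
$$
\P(F')\le C\,e(2y/\sqrt\delta)^{1-\ep}=C\,e(2x^{1-2\ep})^{1-\ep}.
$$
By Proposition \ref{escape},
$$
\P(F(z,x,\rho))\le x^{(1-\ep)+(1-\ep)(1-2\ep)\lambda+o(1)},
$$
and it remains to take $\ep$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\Sigma$ be the set of points of $[1/N,N]^2$ that lie on the boundary of an upward $q$-bubble of diameter greater than $3\rho$. It suffices to bound $\dim\Sigma$ for integer $N$ and rational $\rho<1/(2N)$. Cover $[1/N,N]^2$ by $O(x^{-4})$ squares $z+Q(x^2)$ with centers in $[1/N,N]^2$. Bubbles are path connected, so for small $x$, a square can meet $\Sigma$ only if $F(z,x,\rho)$ occurs.

Given $\alpha>(3-\lambda)/2$, choose $\gamma<1+\lambda$ with $2\alpha+\gamma>4$. Sum the $\alpha$-th powers of the diameters of the squares for which $F(z,x,\rho)$ occurs. By Lemma \ref{onept}, the sum has expectation $O(x^{2\alpha+\gamma-4})$, which tends to $0$. By Fatou's lemma, $\cH^\alpha(\Sigma)=0$ a.s.
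\end{proof}

\section{ABM: boundary points on the diagonal}\label{sec6}

In this section, $X$ is an ABM on the quadrant and $D(u)=X(u,u)$.

\begin{prop}\label{diag}
Let $0<\beta<(1-\lambda)/2$. There are $\eta>0$ and an event $\cA$ of positive probability, determined by $Z_1,Z_2$ on $[0,6]$, with the following property. On $\cA$, there is a set $G\subset[3,4]$ with $\dim G\ge\beta$ such that, for each $u\in G$, we have $1+D(u)=0$, and $(u,u)$ is in the closure of the component of
\begin{equation}\label{margin}
\big\{(s,t)\in[0,6]^2:\ 1+X(s,t)>\eta\,|s-t|^{1/2}\big\}
\end{equation}
that contains the origin.
\end{prop}

Fix $\kappa$ with $\lambda<\kappa<1-2\beta$.

\vskip 12pt
\noindent{\em An event at one scale}
\vskip 6pt

Recall $\cS$ and $A(x)$ from Section \ref{sec3}, and let
$$
A'=\{f\in\cS:\ f_i\ge-1\text{ on }[-1,1]\text{ and }f_i(\pm1)\ge3,\ i=1,2\}.
$$
This set is closed and increasing, and $\P(A')>0$.

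\begin{lemma}\label{onescale}
There are $x\in\,]0,1/2]$ and $L<\infty$ such that the closed set
$$
A^*=A(x)\cap A'\cap\{f_1(-1)\le L,\ f_2(-1)\le L\}
$$
has probability $p\ge x^\kappa$.
\end{lemma}

\begin{proof}
Harris's inequality \cite{harris,EPW} states that bounded increasing functions of finitely many independent real random variables have nonnegative covariance. A polygonal interpolation of $(Z_1,Z_2)$ on the grid $\mathbb Z/n$ is an increasing function of the independent outward increments. Letting $n\to\infty$, we obtain the inequality for bounded continuous increasing functions on $\cS$. The indicator of a closed increasing set $A$ is the limit of the functions $(1-n\,\mathrm{dist}(\cdot,A))_+$, which are of this kind. Therefore
$$
\P(A(x)\cap A')\ge e(x)\,\P(A').
$$
By Proposition \ref{escape}, the right side exceeds $x^\kappa$ for small $x$. Fix such an $x$, and then take $L$ large.
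\end{proof}

The numbers $x,L,p$ now stay fixed, and constants may depend on them. Let
$$
\ell_k=\frac{x^{2k}}{1-x^2},\qquad\text{so that}\qquad\ell_k-\ell_{k+1}=x^{2k},\quad\ell_{k+1}\le\ell_k/4,\quad1<\ell_0\le4/3 .
$$
For $u\in[3,4]$ and $k\ge0$, define $f^{u,k}\in\cS$ by
$$
f_i^{u,k}(\pm s)=x^{-k}\Big[Z_i\big(u\pm(\ell_{k+1}+x^{2k}s)\big)-Z_i(u\pm\ell_{k+1})\Big],\qquad0\le s\le1,
$$
and let $E_k(u)=\{f^{u,k}\in A^*\}$. This event has probability $p$. It depends only on the increments of $Z_1,Z_2$ within the two intervals that make up $\{s:\ell_{k+1}\le|s-u|\le\ell_k\}$.

\vskip 12pt
\noindent{\em Joining the scales}
\vskip 6pt

\begin{lemma}\label{glue}
Suppose that $E_k(u)$ occurs for every $k\ge0$. Then there is a connected set $\Gamma\subset Q(\ell_0)$ that contains $\partial Q(\ell_0)$, has the origin in its closure, and satisfies
$$
X(u+s,u+t)-D(u)>\frac x2\,|s-t|^{1/2}\qquad\text{for all }(s,t)\in\Gamma .
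$$
\end{lemma}

\begin{proof}
Put $Y_i(s)=Z_i(u+s)-Z_i(u)$ and $Y(s,t)=Y_1(s)+Y_2(t)$. Since all the $f^{u,j}$ belong to $A'$,
\begin{equation}\label{frame}
Y_i(\pm\ell_k)=\sum_{j\ge k}x^jf_i^{u,j}(\pm1)\ge3x^k,\qquad\text{and}\qquad Y_i\ge-x^k\ \text{ on }[-\ell_k,\ell_k].
\end{equation}
For the second bound, note that if $\ell_{j+1}\le|s|\le\ell_j$ with $j\ge k$, then $Y_i(s)\ge3x^{j+1}-x^j\ge-x^k$. In particular, $Y\ge2$ on $\partial Q(\ell_0)$.

Fix $k$, and collapse the inner interval to a point by means of
$$
\pi(s)=\mathrm{sgn}(s)\,x^{-2k}(|s|-\ell_{k+1})_+,\qquad|s|\le\ell_k .
$$
By \eqref{frame} at scale $k+1$, the difference $Y_i(s)-x^kf_i^{u,k}(\pi(s))$ is at least $3x^{k+1}$ if $|s|\ge\ell_{k+1}$, and at least $-x^{k+1}$ otherwise. On the closed annulus $R_k=Q(\ell_k)\setminus\mathrm{int}\,Q(\ell_{k+1})$, the first case applies to at least one coordinate. Hence
\begin{equation}\label{lift}
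Y(s,t)\ge x^k\big[f_1^{u,k}(\pi(s))+f_2^{u,k}(\pi(t))\big]+2x^{k+1}\qquad\text{on }R_k .
\end{equation}

Let $K$ be a set as in the definition of $f^{u,k}\in A(x)$, and let $K_k$ be its inverse image under $\pi\times\pi:R_k\to Q(1)$. This map is a continuous surjection between compact sets. Its fibers are connected: they are points, segments and, over the origin, the circuit $\partial Q(\ell_{k+1})$. So $K_k$ is connected, contains $\partial Q(\ell_{k+1})$ and meets $\partial Q(\ell_k)$. By \eqref{lift}, $Y\ge x^{k+1}$ on $K_k$, while $|s-t|\le2\ell_k<4x^{2k}$ there. The set $\Gamma=\partial Q(\ell_0)\cup\bigcup_kK_k$ has the required properties.
\end{proof}

\noindent{\em One-point and two-point estimates}
\vskip 6pt

For $n\ge1$, let $G_n$ be the set of $u\in[3,4]$ such that
$$
E_0(u),\dots,E_{n-1}(u)\text{ occur},\qquad|1+D(u)|\le x^n,\qquad1+D\ge\tfrac12\text{ on }[0,u-\ell_0].
$$
These sets decrease with $n$. They are compact, because $A^*$ is closed and $f^{u,k}$ is continuous in $u$.

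\begin{lemma}\label{moments}
For all $n\ge1$ and all $u<v$ in $[3,4]$, and also for $u=4$ in {\rm(a)}:

{\rm(a)} $\P\{u\in G_n\}\ge c\,(xp)^n$;

{\rm(b)} $\P\{u,v\in G_n\}\le C\,(xp)^{2n}\,(v-u)^{-(1+\kappa)/2}$.
\end{lemma}

\begin{proof}
(a) Write
$$
S:=D(u-\ell_0)-D(u)=\big[D(u-\ell_n)-D(u)\big]+\sum_{k<n}x^k\big[f_1^{u,k}(-1)+f_2^{u,k}(-1)\big].
$$
By independence, with probability at least $cp^n$ the events $E_k(u)$, $k<n$, all occur and the first bracket lies in $[-1,1]$. In that case, $5\le S\le4L+1$.

All of this is independent of $D$ on $[0,t]$, where $t=u-\ell_0\in[5/3,3]$. Let $\varphi_r$ be the centered Gaussian density with variance $r$. By reflection, the density of $1+D(t)$ on the event that $1+D\ge1/2$ on $[0,t]$ is $\varphi_{2t}(y-1)-\varphi_{2t}(y)$, $y>1/2$. This is bounded below for $y\in[4,4L+2]$ and $t\in[5/3,3]$. So the conditional probability that $1+D\ge1/2$ on $[0,t]$ and $|1+D(t)-S|\le x^n$ is at least $cx^n$. Since $D(t)-S=D(u)$, this proves (a).

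(b) Let $d=v-u$, and let $m\ge1$ be the least integer with $\ell_m\le d/3$. Of the events $E_k$ required for $u,v\in G_n$, keep only
$$
E_k(u)\text{ and }E_k(v)\ \text{ for }m\le k<n,\qquad E_k(u)\ \text{ for }0\le k<\min(m-2,n).
$$
The first group depends on increments within distance $d/3$ of $u$ or of $v$. The second group is empty unless $m\ge3$. It depends on increments at distance at least $\ell_{m-2}\ge4\ell_{m-1}>d+\ell_m$ from $u$. Thus the events kept involve time intervals that overlap neither each other, nor $[0,1]$, nor the middle third of $[u,v]$. They are independent, and there are at least $2n-m-2$ of them, both when $m\le n$ and when $m>n$.

If $u,v\in G_n$, then in addition $|1+D(u)|\le x^n$ and $|D(v)-D(u)|\le2x^n$. Given all increments after time $1$, the first condition has probability at most $Cx^n$, since $D(u)$ contains the independent term $D(1)$. Given all increments outside the middle third of $[u,v]$, the second has probability at most $Cx^nd^{-1/2}$. Conditioning in this order, we get
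$$
\P\{u,v\in G_n\}\le C\,x^{2n}d^{-1/2}\,p^{2n-m-2}.
$$
Finally, $p^{-m}\le x^{-\kappa m}\le Cd^{-\kappa/2}$, because $\ell_{m-1}>d/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diag}]
Let $\mu_n$ be $(xp)^{-n}$ times Lebesgue measure on $G_n$. Write $\|\mu\|$ for the mass of a measure $\mu$, and $I(\mu)=\iint|u-v|^{-\beta}\mu(du)\mu(dv)$ for its energy. Since $\beta+(1+\kappa)/2<1$, Lemma \ref{moments} gives constants $c_1,C_1$, independent of $n$, with
$$
\E\|\mu_n\|\ge c_1,\qquad\E\|\mu_n\|^2\le\E I(\mu_n)\le C_1 .
$$
Put $c_2=c_1^2/(8C_1)$. By the Paley--Zygmund and Markov inequalities, the event
$$
\{\|\mu_n\|\ge c_1/2,\ I(\mu_n)\le C_1/c_2\}
$$
has probability at least $2c_2-c_2=c_2$. Let $\cA$ be the event that this happens for infinitely many $n$. Then $\P(\cA)\ge c_2$.

On $\cA$, a subsequence of $(\mu_n)$ has bounded energy, hence bounded mass, and converges weakly to a nonzero measure $\mu$. This measure is carried by $G=\bigcap_nG_n$, and $I(\mu)<\infty$ by lower semicontinuity. A set that carries a nonzero measure of finite $\beta$-energy has dimension at least $\beta$ \cite[Chapter 8]{mattila}. So $\dim G\ge\beta$.

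Let $u\in G$. Then $1+D(u)=0$ and Lemma \ref{glue} applies. With $\eta=x/2$, the set \eqref{margin} contains $(u,u)+\Gamma$. It also contains the diagonal segment from the origin to $(u-\ell_0,u-\ell_0)$, which is a point of $(u,u)+\Gamma$. The union of these two sets is connected and has $(u,u)$ in its closure.
\end{proof}

\section{Brownian sheet: lower bound on the dimension}\label{sec7}

We first transfer Proposition \ref{diag} to the sheet, and to every bubble that meets the diagonal.

\begin{prop}\label{every}
Let $q\in\R$. Almost surely, every upward $q$-bubble $\cB$ of $V$ that contains a point $(r,r)$ with $r>0$ satisfies
$$
\dim\{u>0:(u,u)\in\partial\cB\}\ge\frac{1-\lambda}2 .
$$
\end{prop}

\begin{proof}
Bubbles are open, so it suffices to fix a rational $r>0$ and to consider, on $\{V(r,r)>q\}$, the bubble $\cB$ that contains $(r,r)$. Fix $0<\beta<(1-\lambda)/2$, and let $\eta$ and $\cA$ be as in Proposition \ref{diag}. Take $X$ from Proposition \ref{coupling}, so that $D(u)=X(u,u)=V(u,u)$, and let $(\cF_t)$ be the usual filtration of $(Z_1,Z_2)$. The stopping times
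$$
\tau_j=\inf\{t\ge r:D(t)\le q+2^{-j}\}
$$
increase to $\tau=\inf\{t\ge r:D(t)\le q\}<\infty$. By the strong Markov property,
$$
X_j(s,t)=2^j\big[X(\tau_j+4^{-j}s,\,\tau_j+4^{-j}t)-D(\tau_j)\big],\qquad s,t\ge0,
$$
is an ABM independent of $\cF_{\tau_j}$. Let $\cA_j$ be the event $\cA$ for $X_j$, and let $\cA_\infty=\limsup_j\cA_j$.

We claim that $\P(\cA_\infty)=1$. Martingales in a Brownian filtration have continuous versions \cite[Chapter V]{RY}; take such a version of $\Pi_t=\P(\cA_\infty\mid\cF_t)$. For $i\ge j$, we have $\P(\cA_i\mid\cF_{\tau_j})=\P(\cA)$, so $\Pi_{\tau_j}\ge\P(\cA)$ by Fatou's lemma. Since $\cA_i\in\cF_{\tau+6\cdot4^{-i}}$, we have $\Pi_{\tau+\ep}=1_{\cA_\infty}$ a.s.\ for each $\ep>0$. By continuity at $\tau$, $1_{\cA_\infty}=\Pi_\tau\ge\P(\cA)>0$ a.s., which proves the claim.

Suppose that $D(r)>q$. For large $j$, we have $D(\tau_j)=q+2^{-j}$, and $(\tau_j,\tau_j)$ is joined to $(r,r)$ in $\cB$ along the diagonal. By \eqref{err}, almost surely, for all large $j$,
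\begin{equation}\label{small}
|V(s,t)-X(s,t)|\le|s-t|^{3/4}\le\eta|s-t|^{1/2}\qquad\text{on }[\tau_j,\tau_j+6\cdot4^{-j}]^2 .
\end{equation}
Choose a large $j$ for which $\cA_j$ occurs. When the scaling is undone, the set \eqref{margin} for $X_j$ becomes the part of the square in \eqref{small} where
$$
X(s,t)-q>\eta|s-t|^{1/2}.
$$
By \eqref{small}, $V>q$ on this set, so its component containing $(\tau_j,\tau_j)$ lies in $\cB$. Proposition \ref{diag} now provides a set of dimension at least $\beta$, made of diagonal points that belong to the closure of $\cB$ and at which $V=D=q$. These points lie in $\partial\cB$. Let $\beta$ increase to $(1-\lambda)/2$ along a sequence.
\end{proof}

The last ingredient is the classical slicing inequality (\cite{marstrand}, \cite[Chapter 7]{mattila}), whose proof we recall.

\begin{lemma}\label{slice}
Let $\phi$ be a locally Lipschitz real function on an open subset of $\R^2$, let $\Sigma$ be a subset of its domain, and let $\beta>0$. If $\cH^{1+\beta}(\Sigma)=0$, then $\cH^\beta(\Sigma\cap\phi^{-1}(a))=0$ for almost every $a\in\R$.
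\end{lemma}

\begin{proof}
By countable subadditivity, we may assume that $\phi$ is Lipschitz on $\Sigma$. For each $n$, cover $\Sigma$ by subsets $U_{n,i}$ with $\sum_i(\mathrm{diam}\,U_{n,i})^{1+\beta}\le2^{-n}$. Let $\psi_n(a)$ be the sum of $(\mathrm{diam}\,U_{n,i})^\beta$ over those $i$ for which $a\in\overline{\phi(U_{n,i})}$. Then $\int\psi_n(a)\,da\le C2^{-n}$, so $\psi_n(a)\to0$ for almost every $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Section \ref{sec4} and Proposition \ref{upper}, only the lower bound for upward bubbles of $V$ remains. The conclusion of Proposition \ref{every} holds whenever $V$ lies outside a certain Borel set $\mathcal N$ of continuous functions, with $\P\{V\in\mathcal N\}=0$. By \eqref{inv} and Fubini's theorem, almost surely, $V\circ\theta_a\notin\mathcal N$ for almost every $a>0$.

Fix such an outcome and an upward $q$-bubble $\cB$. The map $\theta_a$ sends the open diagonal onto the ray $\phi^{-1}(a)$, where $\phi(s,t)=\sqrt{t/s}$ on the open quadrant. Being open, $\cB$ meets this ray for all $a$ in some interval. For almost every $a$ in that interval,
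$$
\dim\big(\partial\cB\cap\phi^{-1}(a)\big)\ge(1-\lambda)/2 .
$$
By Lemma \ref{slice}, $\cH^{1+\beta}(\partial\cB)>0$ whenever $0<\beta<(1-\lambda)/2$. Hence $\dim\partial\cB\ge(3-\lambda)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainabm}]
Lemma \ref{onept} at diagonal points $z$, and Proposition \ref{every}, use no property of $V$ other than Proposition \ref{coupling}. They therefore hold for an ABM restricted to the quadrant, for which the error is zero. Translations now replace the maps $\theta_a$: for $a\ge0$,
$$
X(s,t+a)=Z_2(a)+X'(s,t),\qquad s,t\ge0,
$$
where $X'$ is an ABM on the quadrant independent of $Z_2(a)$. We condition on $Z_2(a)$ and apply the two results to $X'$ at level $q-Z_2(a)$.

Since the bound in Lemma \ref{onept} is uniform in the level, it holds for $X$ at every $z=(u,u+a)\in[1/N,N]^2$ with $a\ge0$. The law of $X$ is invariant under reflections in the axes and under exchange of the coordinates. So the covering argument of Proposition \ref{upper} gives the upper bound in each of the four quadrants.

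By the same symmetries, for the lower bound we may consider only upward bubbles $\cB$ that meet $\{0<s<t\}$. Such a bubble meets the half-line $\{(s,s+a):s>0\}$ for all $a$ in some interval. For each of these $a$, it contains the translate of a bubble of $X'$ that meets the open diagonal, and the boundary points given by Proposition \ref{every} translate to points of $\partial\cB$. We conclude as above, using Fubini's theorem and Lemma \ref{slice} with $\phi(s,t)=t-s$.
\end{proof}

\end{document}
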